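# Settling times, graph-cototality and neutral measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Reimann studied a c.e. set by timing its enumeration against a measure and then removing the dependence on the representation of the measure. We apply their timing argument to sets that are c.e. in the measure itself, and also study sets that are c.e. in any point of the Hilbert cube. We prove that every continuous degree is graph-cototal, which settles a problem of J. Miller. We show that "graph-cototal" cannot be improved to "$n$-cylinder-cototal" for any $n$, which answers a question of Kihara, Ng and Pauly. We also characterize the degrees of Levin's neutral measures and prove that they do not exhaust the non-total continuous degrees.

## 1. Introduction

Let $Q=[0,1]^\omega$, let $(B_n)$ list the basic rational open boxes of $Q$, and put $N(x)=\{n:x\in B_n\}$. The enumeration degrees of the sets $N(x)$ are the *continuous degrees* of Miller [M]. They are the degrees of points of computable metric spaces, such as continuous functions and probability measures. The degrees of points of $2^\omega\subseteq Q$ are called *total*; they form a copy of the Turing degrees. Miller proved that non-total continuous degrees exist.

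### Graph-cototality

An enumeration degree is

- *cototal* if it contains a set $A$ with $A\le_e\omega\setminus A$;
- *graph-cototal* if it contains $\{(n,i):f(n)\ne i\}$ for some $f\in\omega^\omega$;
- *cylinder-cototal* if it contains $\{\sigma\in\omega^{<\omega}:\sigma\not\prec g\}$ for some $g\in\omega^\omega$;
- *$n$-cylinder-cototal* if it is a join of $n$ cylinder-cototal degrees.

The $n$-cylinder-cototal degrees form a strict hierarchy inside the graph-cototal degrees [KNP].

Andrews, Ganchev, Kuyper, Lempp, Miller, A. Soskova and M. Soskova [A+] proved that every continuous degree is cototal, and that some cototal degree is not graph-cototal. Kihara [K] constructed a continuous degree that is not cylinder-cototal.

Miller asked whether every continuous degree is graph-cototal. Kihara, Ng and Pauly [KNP, Open Questions] call this a "big open problem". They also ask whether some continuous degree fails to be 2-cylinder-cototal. We answer both questions.

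**Theorem 1.** *Every continuous degree is graph-cototal. Moreover, $Q$ is a countable union of Borel sets, each of which embeds in $(\omega_{\rm cof})^\omega$, where $\omega_{\rm cof}$ is $\omega$ with the cofinite topology.*

**Theorem 2.** *There is a continuous degree that is not $n$-cylinder-cototal for any $n$.*

### Neutral measures

A probability measure $\mu$ on $2^\omega$ is *weakly neutral* if every sequence is $\mu$-random. It is *neutral* if a universal uniform test is bounded at $\mu$ (equivalently, bounded by $1$ after rescaling the test). Levin [L] proved that neutral measures exist.

Day and Miller [DM] proved that neutral measures have non-total degree, and that the Turing ideals below them are exactly the countable Scott ideals. Miller's original non-total degrees came from *diagonally not computably diagonalizable* (DNCD) sequences. These are the $\alpha\in Q$ with $\alpha_e=\Psi_e(\alpha)$ whenever the right side is defined. Here $\Psi_e$ is the $e$-th partial computable function from $Q$ to $[0,1]$.

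This work left open whether every non-total continuous degree contains a neutral measure, or a DNCD sequence. We show that these questions are equivalent and that the answer is no.

Write $y\le x$ for $N(y)\le_e N(x)$, and call $A\subseteq\omega$ *$x$-c.e.* if $A\le_e N(x)$. A *soft separator* for disjoint sets $A,B\subseteq\omega$ is a point $y\in Q$ with $y_n=0$ for $n\in A$ and $y_n=1$ for $n\in B$.

**Theorem 3.** *The following are equivalent for $x\in Q$.*

- *(a) The degree of $x$ contains a neutral measure.*
- *(b) The degree of $x$ contains a weakly neutral measure.*
- *(c) The degree of $x$ contains a DNCD sequence.*
- *(d) Any two disjoint $x$-c.e. sets have a soft separator $y\le x$.*
- *(e) Every $R\in2^\omega$ with $R\ge x$ has PA degree relative to some $Z\in 2^\omega$ with $Z\ge x$.*

**Theorem 4.** *For every countable Scott ideal $\mathcal S$ there is an $x\in Q$ with $\{X\in2^\omega:X\le x\}=\mathcal S$ whose degree is non-total and contains no weakly neutral measure and no DNCD sequence.*

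By the Day–Miller theorem, the same ideal $\mathcal S$ is also realized by a neutral measure. So the Turing ideal below a non-total continuous degree does not determine whether the degree contains a neutral measure.

### Relation to Day and Reimann

Day and Reimann [DR] proved that if $A$ is c.e. and $P$ has PA degree, then $P\ge_T A$ or $P\oplus A\ge_T\emptyset'$. Their proof has two ingredients.

The first is to replace a waiting time that depends on a representation of a measure by a bound that is valid for all representations. The proof of Theorem 1 has a loosely similar step. We need an *exact* integer waiting time that is independent of the representation and whose wrong values can be effectively refuted. The new device that provides it is the dichotomy in Section 3.

The second is to turn a c.e. approximation into a test by waiting until its measure is small, and then to apply this to a neutral measure. We use this on sets that are c.e. in the neutral measure itself. It yields property (d), the invariant behind Theorems 3 and 4.

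Theorems 2 and 4 also use dimension theory, whose relevance to continuous degrees was shown by Kihara and Pauly [KP].

## 2. Preliminaries

A *name* of $x$ is an enumeration of $N(x)$. Thus $y\le x$ if and only if some Turing functional sends every name of $x$ to a name of $y$. Likewise, $\Psi_e(x)=r$ means that the $e$-th functional sends every name of $x$ to a name of $r$.

A set is $x$-c.e. if and only if it equals $\{n:x\in U_n\}$ for some uniformly effectively open sets $U_n\subseteq Q$. We write $\operatorname{clip}(r)=\min(1,\max(0,r))$.

**Clocks.** A *clock* for an effectively open set $U$ is a computable function $u:Q\to[0,1]$ with $U=\{u>0\}$. One can be found uniformly from an index for $U$. Take $u=\sum_s2^{-s-1}b_s$, where $b_s:Q\to[0,1]$ is a computable function that is positive exactly on the box enumerated into $U$ at stage $s$. Put $b_s=0$ if no box is enumerated.

We think of $1/u(x)$ as the waiting time for the event $x\in U$. It depends only on $x$, and not on a name of $x$.

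Suppose $S,T$ are $x$-c.e., with clocks $(u_n),(v_n)$. Then
$$\{n:u_n(x)>v_n(x)\}\quad\text{and}\quad\{n:v_n(x)>u_n(x)\}$$
are disjoint $x$-c.e. sets containing $S\setminus T$ and $T\setminus S$, respectively. We call this *comparing clocks*.

**Measures.** We identify a measure $\mu$ with the point $(\mu[\sigma])_{\sigma\in2^{<\omega}}$ of $Q$. A sequence $X$ is *$\mu$-random* if, for some name $R$ of $\mu$, it passes every Martin-Löf test for $\mu$ relative to $R$.

A *uniform test* is a lower semicomputable function $t(\mu,X)\in[0,\infty]$ with $\int t(\mu,X)\,d\mu(X)\le1$ for all $\mu$. Day and Miller [DM] proved that $X$ is $\mu$-random if and only if $t(\mu,X)<\infty$ for every uniform test $t$. In particular, neutral measures are weakly neutral.

## 3. Exact settling times: proof of Theorem 1

**Proposition 5.** *If $A$ is $x$-c.e., there is an $f\in\omega^\omega$ such that $A=\{n:f(n)\ne0\}$ and $\{(n,i):f(n)\ne i\}$ is $x$-c.e.*

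For a Turing oracle, one lets $f(n)$ record the stage at which $n$ enters $A$. In general one would like to round a real waiting time, but rounding is ambiguous at the integers. We arrange a sequence of waiting times so that either the ambiguity eventually stops, or the ambiguous cases themselves supply the values of $f$.

*Proof.* Write $A=\{n:x\in U_n\}$ with the $U_n$ uniformly effectively open.

**Cells.** A *cell* is a set
$$C=\{y\in Q:p(y)=0,\ q(y)>0\},$$
given together with indices for computable functions $p,q:Q\to[0,1]$. Its *height* is the function $h_C=1/q\ge1$ on $C$. For integers $1\le a\le b$, put
$$C[a,b]=\{y\in C:a\le h_C(y)\le b\}=\{y\in Q:p(y)=0,\ a\,q(y)\le1\le b\,q(y)\}.$$
The second expression shows that $C[a,b]$ is effectively closed in $Q$, uniformly in $C,a,b$.

A cell can be *split* by an effectively open set $V$ with clock $v$. The part $C\cap V$ is the cell given by $(p,\min(q,v))$. The part $C\setminus V$ is the cell given by $(\max(p,v),q)$.

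**Partitions.** We define a computable sequence of finite partitions $\mathcal P_k$ of $Q$ into cells. Empty cells are allowed. To obtain $\mathcal P_0$, split the cell $Q$, given by $(0,1)$, by $U_0$.

Given $\mathcal P_k$, let
$$W_k=\bigcup_{C\in\mathcal P_k}\{y\in C:h_C(y)\text{ is an integer}\}.$$
Split each $C\in\mathcal P_k$, given by $(p,q)$, by the effectively open set
$$\bigcup_{j\ge1}\Big\{y:\tfrac1{j+1}<q(y)<\tfrac1j\Big\}.$$
The two parts are $C\setminus W_k$ and $C\cap W_k$. Split both parts by $U_{k+1}$. The resulting cells form $\mathcal P_{k+1}$.

Each cell of $\mathcal P_k$ comes with a finite *record* of the splittings that produced it. For each of $U_0,\dots,U_k,W_0,\dots,W_{k-1}$, the record says whether the cell lies inside or outside that set.

**Lists.** We now define, uniformly in $n$, a computable set $L_n$ of *entries*. An entry is a triple $(k,C,j)$ with $k\ge n$, $C\in\mathcal P_k$ and $j\ge1$, and it has an associated effectively closed subset of $C$. We arrange that $x$ belongs to the set of exactly one entry of $L_n$.

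*Case 1: there is an $m$ such that $x\notin W_k$ for all $k\ge m$.* Fix the least such $m$, and put $k=\max(m,n)$. Let $L_n$ consist of all $(k,C,j)$ with $C\in\mathcal P_k$ and $j\ge 1$. The associated set is $C[j,j+1]$.

The point $x$ lies in exactly one $C\in\mathcal P_k$, and $h_C(x)$ is not an integer. So exactly one entry applies to $x$.

*Case 2: $x\in W_k$ for infinitely many $k$.* Let $L_n$ consist of all $(k,C,j)$ such that $k\ge n$, $j\ge1$, and $C\in\mathcal P_k$ is recorded as lying outside $W_l$ for all $l$ with $n\le l<k$. The associated set is $C[j,j]$.

This set contains $x$ if and only if $k$ is the least number $\ge n$ with $x\in W_k$, $C$ is the cell of $x$ in $\mathcal P_k$, and $j=h_C(x)$. Again exactly one entry applies.

**The function.** Code entries by positive integers, and put $E_{n,0}=Q\setminus U_n$. If $i>0$ codes an entry of $L_n$ whose cell is recorded as lying inside $U_n$, let $E_{n,i}$ be the associated set. For all other $i>0$, let $E_{n,i}=\emptyset$.

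The sets $E_{n,i}$ are uniformly effectively closed. For each $n$ there is exactly one $i$ with $x\in E_{n,i}$; call it $f(n)$. Then
$$f(n)\ne i\iff x\notin E_{n,i},$$
so the complement of the graph of $f$ is $x$-c.e. Also $f(n)\neq0$ if and only if $x\in U_n$. ∎

*Proof of Theorem 1.* Apply Proposition 5 with $U_n=B_n$, and let $G=\{(n,i):f(n)\ne i\}$. Then $G\le_e N(x)$. Conversely, $N(x)=\{n:(n,0)\in G\}\le_e G$. So the degree of $x$ is graph-cototal.

The sets $E_{n,i}$ depend on $x$ only through which case holds and, in Case 1, the number $m$. These data partition $Q$ into countably many Borel sets. Let $D$ be one of them, and consider the map $x\mapsto f$ on $D$. The preimage of the subbasic open set $\{f:f(n)\ne i\}$ is $D\setminus E_{n,i}$, which is open in $D$. For $i=0$ this preimage is $D\cap B_n$, and these sets form a base of $D$. Hence the map embeds $D$ in $(\omega_{\rm cof})^\omega$. ∎

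## 4. Proof of Theorem 2

We use Hurewicz's theorem that $Q$ is not a countable union of zero-dimensional subspaces (see [E]). The last step below adapts a classical argument about closed maps whose fibres have isolated points.

Fix $n$ and enumeration operators $\Theta,\Lambda$, and put $I=n\times\omega^{<\omega}$. Let $D$ be the set of $x\in Q$ for which there is a set
$$c(x)=\{(j,\sigma)\in I:\sigma\prec g_j\},\qquad g_0,\dots,g_{n-1}\in\omega^\omega,$$
such that $\Theta(N(x))=I\setminus c(x)$ and $\Lambda(I\setminus c(x))=N(x)$. Every point of $n$-cylinder-cototal degree lies in one of these countably many sets $D$. So it suffices to cover $D$ by countably many zero-dimensional sets.

Let $\Gamma$ be the closure of $\{(x,c(x)):x\in D\}$ in the compact space $Q\times2^I$. For $x\in D$ we make two claims.

(i) *If $(x,s)\in\Gamma$, then $s\subseteq c(x)$.*

Indeed, if $i\notin c(x)$, then $i\in\Theta(N(y))$ for all $y$ near $x$. So $i\notin c(y)$ for all $y\in D$ near $x$, and hence $i\notin s$.

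(ii) *If $(y,s)\in\Gamma$ and $s\subseteq c(x)$, then $y=x$.*

Take $y^k\in D$ with $(y^k,c(y^k))\to(y,s)$. If $x\in B_m$, then $m\in\Lambda(F)$ for some finite $F$ disjoint from $c(x)$. This $F$ is disjoint from $s$, hence from $c(y^k)$ for all large $k$. So $y^k\in B_m$ for all large $k$. Thus $y^k\to x$.

Every $s$ in the fibre $\Gamma_x$ is closed under taking prefixes. The set $c(x)$ has only countably many prefix-closed subsets. By (i), $\Gamma_x$ is therefore a nonempty countable compact set, and so it has an isolated point. Hence $D$ is the union of the countably many sets
$$D_V=\{x\in D:|\Gamma_x\cap V|=1\},\qquad V\subseteq2^I\text{ clopen}.$$

For $x\in D_V$, let $s(x)$ be the unique point of $\Gamma_x\cap V$. Let $x^k,x\in D_V$. If $x^k\to x$, then every cluster point of $s(x^k)$ lies in $\Gamma_x\cap V$, so $s(x^k)\to s(x)$. If $s(x^k)\to s(x)$, then every cluster point $y$ of $x^k$ satisfies $(y,s(x))\in\Gamma$, so $y=x$ by (i) and (ii). Thus $s$ embeds $D_V$ in $2^I$, and $D_V$ is zero-dimensional. ∎

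## 5. The degrees of neutral measures: proof of Theorem 3

Property (d) depends only on the degree of $x$, and (a)⇒(b) was noted in Section 2. We use one auxiliary property:

(f) *There is a $z\le x$ in $Q$ such that $z_e=\Psi_e(x)$ whenever $\Psi_e(x)$ is defined.*

We prove (b)⇒(d)⇒(f)⇒(a), then (f)⇒(c)⇒(d), and finally (d)⇔(e).

**(b)⇒(d).** This is the Day–Reimann test, followed by the classical majority-vote argument (compare [JS]).

Let $\mu$ be weakly neutral, and let $A,B$ be disjoint $\mu$-c.e. sets. Choose a name $R$ of $\mu$ relative to which the sequence $B$ is random. Using $R$, enumerate $A$ and $B$ in finite stages. Put
$$P_s=\{X:X\cap A_s=\emptyset,\ B_s\subseteq X\},\qquad P=\bigcap_sP_s.$$
Suppose $\mu(P)=0$. For each $k$, the oracle $R$ can wait for an $s$ with $\mu(P_s)<2^{-k}$. These clopen sets form an $R$-test that covers $B$, a contradiction. So $\mu(P)>0$.

Fix a clopen set $C=P_s$ with $\mu(P)>\frac23\mu(C)$. Since $C$ is a finite object, the sequence
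$$p_n=\mu\{X\in C:X(n)=1\}/\mu(C)$$
is computable from $\mu$. We have $p_n<1/3$ for $n\in A$ and $p_n>2/3$ for $n\in B$. So $y_n=\operatorname{clip}(3p_n-1)$ is a soft separator.

**(d)⇒(f).** Let $r$ range over the dyadic rationals in $(0,1]$. Enumerate $(e,r)$ into $S$ if some finite sequence from $N(x)$ makes the $e$-th functional output an interval lying strictly above $r$. Define $T$ in the same way with "below". Both sets are $x$-c.e.

Every finite sequence from $N(x)$ extends to a name of $x$. So, when $\Psi_e(x)$ is defined,
$$(e,r)\in S\iff r<\Psi_e(x),\qquad (e,r)\in T\iff r>\Psi_e(x).$$
Compare clocks and apply (d). This gives $y\le x$ such that, whenever $\Psi_e(x)$ is defined, $y_{e,r}=1$ for $r<\Psi_e(x)$ and $y_{e,r}=0$ for $r>\Psi_e(x)$. Put
$$a_{e,k}=2^{-k}\sum_{j=1}^{2^k}y_{e,j2^{-k}}.$$
If $\Psi_e(x)$ is defined, then $\Psi_e(x)-2^{-k}\le a_{e,k}\le\Psi_e(x)$, and hence $|a_{e,k+1}-a_{e,k}|\le2^{-k}$. Let $\theta_k$ denote truncation to $[-2^{-k},2^{-k}]$. Then
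$$z_e=\operatorname{clip}\Big(a_{e,0}+\sum_k\theta_k(a_{e,k+1}-a_{e,k})\Big)$$
is defined for all $e$, is uniformly computable from $x$, and satisfies (f).

**(f)⇒(a).** Let $(\sigma_i)$ list the binary strings. Using the list of all enumeration operators, choose clocks $u_{a,k,i}$, uniformly computable in $a,k,i$, and put
$$V_{a,k}=\bigcup\{[\sigma_i]:u_{a,k,i}(x)>0\},$$
so that every uniformly $x$-c.e. sequence of open subsets of $2^\omega$ equals $(V_{a,k})_k$ for some $a$.

When $V_{a,k}\neq\emptyset$, consider the measure
$$\frac12\lambda+\frac12\cdot\frac{\sum_i2^{-i}u_{a,k,i}(x)\,\delta_{\sigma_i0^\omega}}{\sum_i2^{-i}u_{a,k,i}(x)},\tag{1}$$
where $\lambda$ is the uniform measure and $\delta_X$ is the point mass at $X$. It gives $V_{a,k}$ mass at least $1/2$, and it gives every cylinder positive mass. There is a total computable function $g$ such that, whenever $V_{a,k}\ne\emptyset$, the conditional probability of $[\tau1]$ given $[\tau]$ under (1) is $\Psi_{g(a,k,\tau)}(x)$.

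For all $a,k$, let $\nu_{a,k}$ be the probability measure with conditional probabilities $z_{g(a,k,\tau)}$. It equals (1) whenever $V_{a,k}\ne\emptyset$. Put $c_k=1/((k+1)(k+2))$ and $\nu=\sum_{a,k}c_ac_k\nu_{a,k}$. Then $\nu\le x$ is a probability measure, and
$$V_{a,k}\ne\emptyset\implies\nu(V_{a,k})\ge c_ac_k/2.\tag{2}$$

Let $\kappa$ be the product measure whose $n$-th bit is $1$ with probability $x_n$. Define a probability measure $\mu$ by
$$\mu[0\tau]=\tfrac13\nu[\tau],\qquad\mu[1\tau]=\tfrac13(\nu[\tau]+\kappa[\tau]).$$
Then $\mu\le x$. Subtraction recovers $\kappa$, so $x\le\mu$.

Let $t$ be any uniform test. For some $a$ we have, for all $k$,
$$V_{a,k}=\{X:t(\mu,0X)+t(\mu,1X)>2^k\}.$$
The function $t(\mu,0X)+t(\mu,1X)$ has $\nu$-integral at most $3$. So $\nu(V_{a,k})\le3\cdot2^{-k}$. By (2), $V_{a,k}$ is empty for large $k$. Hence $t(\mu,\cdot)$ is bounded, and $\mu$ is neutral.

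**(f)⇒(c).** Fix a computable increasing sequence $(d_m)$ of indices for the nowhere defined function. For a total computable $g$, define $\alpha^g\le x$ by
$$\alpha^g_{d_m}=x_m,\qquad \alpha^g_e=z_{g(e)}\quad\text{for }e\notin\{d_m:m\in\omega\}.$$
A reduction of $\alpha^g$ to $x$ is found uniformly from an index for $g$. By the $s$-$m$-$n$ theorem and the recursion theorem, there is a total computable $g$ such that $g(e)$ is an index for this reduction followed by the $e$-th functional.

Put $\alpha=\alpha^g$, so that $\alpha\equiv x$. If $\Psi_e(\alpha)$ is defined, then $e$ is none of the $d_m$, and
$$\alpha_e=z_{g(e)}=\Psi_{g(e)}(x)=\Psi_e(\alpha).$$

**(c)⇒(d).** Let $\alpha$ be DNCD, and let $A,B$ be disjoint $\alpha$-c.e. sets. There is a computable $g$ with $\Psi_{g(n)}(\alpha)=0$ for $n\in A$ and $\Psi_{g(n)}(\alpha)=1$ for $n\in B$. Take $y_n=\alpha_{g(n)}$.

**(d)⇒(e).** As in [DM, DR], we use a compact class of representations. Say that $Z\in 2^{\omega\times\mathbb Q}$ *codes* $x$ if $Z(n,r)=1$ whenever $x_n>r$, and $Z(n,r)=0$ whenever $x_n<r$. Every such $Z$ computes $x$.

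Let $P$ be the class of all $Z\oplus G$ such that $Z$ codes $x$ and $G$ is a $\{0,1\}$-valued diagonally noncomputable function relative to $Z$. This class is nonempty, and its complement is generated by an $x$-c.e. set of strings. Call $\sigma$ *dead* if $[\sigma]\cap P=\emptyset$. By compactness, the set of dead strings is $x$-c.e.

Compare the clocks for the deaths of $\sigma0$ and $\sigma1$, and apply (d). We obtain $y\le x$ such that $y_\sigma=i$ whenever $\sigma i$ is the only child of $\sigma$ that is not dead.

By approximating $y_\sigma$ to within $1/3$, any $R\ge x$ computes bits $b_\sigma$ with $b_\sigma=y_\sigma$ whenever $y_\sigma\in\{0,1\}$. Start at the empty string and repeatedly move from $\sigma$ to $\sigma b_\sigma$. This never reaches a dead string. So $R$ computes some $Z\oplus G\in P$, and $R$ has PA degree relative to $Z\ge x$.

**(e)⇒(d).** We use generic enumerations, as in Selman's theorem [S]. Let $A,B$ be disjoint $x$-c.e. sets. They are c.e. in every $Z\ge x$. By (e), every name of $x$ computes a *separator*, that is, a set that contains $B$ and is disjoint from $A$.

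The names of $x$ are comeagre in $N(x)^\omega$, where $N(x)$ is discrete. By the Baire category theorem, there are a functional $\Phi$ and a string $\sigma\in N(x)^{<\omega}$ such that the names $R$ for which $\Phi^R$ is a separator are dense above $\sigma$. For $i<2$, let
$$S_i=\{n:\Phi^\tau(n)\!\downarrow=i\text{ for some }\tau\in N(x)^{<\omega}\text{ extending }\sigma\}.$$
These sets are $x$-c.e. By density, $S_0\cup S_1=\omega$, $S_0\cap B=\emptyset$ and $S_1\cap A=\emptyset$. Take clocks $(u_n)$ for $S_0$ and $(v_n)$ for $S_1$. Then
$$y_n=\frac{v_n(x)}{u_n(x)+v_n(x)}$$
is a soft separator computable from $x$. ∎

It follows that the Day–Reimann dichotomy holds relative to a neutral measure itself. Relative to such a measure, Post's problem has a negative answer.

**Corollary 6.** *Let $\mu$ be weakly neutral and let $A$ be $\mu$-c.e. Either $A\le\mu$, or $B\le\mu\oplus A$ for every $\mu$-c.e. set $B$.*

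*Proof.* Suppose $A\not\le\mu$. Take clocks $(u_n)$ for $A$ and $(v_e)$ for $B$. By (d), there is $y\le\mu$ with $y_{n,e}=1$ if $u_n(\mu)>v_e(\mu)$, and $y_{n,e}=0$ if $u_n(\mu)<v_e(\mu)$.

If $e\in B$, then $y_{n,e}=0$ for all $n\notin A$. If $e\notin B$, then $y_{n,e}=1$ for all $n\in A$. In the latter case some $n\notin A$ has $y_{n,e}>0$, since otherwise $(y_{n,e})_n$ would be the characteristic function of $A$. So
$$e\notin B\iff\exists n\notin A\ (y_{n,e}>0).$$
Thus both $B$ and its complement are c.e. in $\mu\oplus A$. ∎

## 6. Proof of Theorem 4

Fix a countable Scott ideal $\mathcal S$. This is a Turing ideal such that, for every $Y\in\mathcal S$, every nonempty $\Pi^0_1(Y)$ subclass of $2^\omega$ has a member in $\mathcal S$.

We construct $x$ by shrinking compact subsets of $Q$. Forcing with infinite-dimensional compacta was used for continuous degrees by Kihara [K]. Our conditions have, in effect, finite codimension, which allows a dimension count.

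### Large sets

A *system* on a finite set $F\subseteq\omega$ is a family $\varphi=(\varphi_n)_{n\in F}$ of continuous maps $Q\to[0,1]$. Put
$$\operatorname{Fix}(\varphi)=\{y\in Q:y_n=\varphi_n(y)\text{ for all }n\in F\}.$$
A compact set $K\subseteq Q$ is *$N$-large* if it meets $\operatorname{Fix}(\varphi)$ for every system $\varphi$ on a finite subset of $[N,\infty)$. It is *large* if it is $N$-large for some $N$. Large sets are nonempty, and $Q$ is $0$-large by Brouwer's fixed point theorem.

We need three elementary facts.

**(L1)** A decreasing intersection of $N$-large sets is $N$-large. If $K$ is $N$-large and $\varphi_n:Q\to[0,1]$ is continuous for every $n\ge N$, then some $y\in K$ satisfies $y_n=\varphi_n(y)$ for all $n\ge N$. Both statements follow from compactness.

**(L2)** If $K$ is $N$-large, $L\ge N$, and $\varphi$ is a system on a subset of $[N,L)$, then $K\cap\operatorname{Fix}(\varphi)$ is $L$-large. To see this, combine $\varphi$ with any system on coordinates $\ge L$.

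**(L3)** If $K$ misses $\operatorname{Fix}(\varphi)$, then it misses $\operatorname{Fix}(\varphi')$ for all $\varphi'$ uniformly close enough to $\varphi$. By Stone–Weierstrass, it therefore suffices to test $N$-largeness on systems of clipped rational polynomials in the coordinates. Since $Q$ is effectively compact, "$K$ is $N$-large" is a $\Pi^0_1(Y)$ statement, uniformly in a $\Pi^0_1(Y)$ index for $K$.

A *condition* is a large set that is $\Pi^0_1(Y)$ for some $Y\in\mathcal S$.

### Defeating a soft separator

Let $(u_m),(v_m)$ be computable sequences of clocks. Call $y\in Q$ *correct* for them if the following hold for every $m$:

1. $u_m(y)+v_m(y)>0$;
2. $u_m(y)=0$ if $y_m>1/2$, and $v_m(y)=0$ if $y_m<1/2$.

If $x$ satisfies (d), then $x$ is correct for some such pair. Indeed, let $z\le x$ be a soft separator for $\{m:x_m<1/2\}$ and $\{m:x_m>1/2\}$. Take clocks $(u_m)$ for $\{m:z_m<1\}$ and $(v_m)$ for $\{m:z_m>0\}$.

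**Lemma 7.** *For every such pair of sequences, every condition $K$ contains a condition with no correct point.*

*Proof.* Let $K$ be $N$-large and $\Pi^0_1(Y)$, with $Y\in\mathcal S$. Let $K_0$ be the set of $y\in K$ that satisfy clause 2 for all $m$. This set is $\Pi^0_1(Y)$.

Suppose $K_0$ is not $N$-large. By (L3), it misses $\operatorname{Fix}(\varphi)$ for a computable system $\varphi$ on coordinates $\ge N$. By (L2), $K\cap\operatorname{Fix}(\varphi)$ is then the required condition.

So assume that $K_0$ is $N$-large. Put
$$M=\{N,\dots,2N\},\qquad O=\{y:u_m(y)+v_m(y)>0\text{ for all }m\in M\}.$$
The set $K_0\setminus O$ is $\Pi^0_1(Y)$ and has no correct point. It remains to show that it is large.

Suppose not. Then it misses $\operatorname{Fix}(\varphi)$ for a system $\varphi$ on a finite set $F\subseteq(2N,\infty)$. As in (L3), we may take the $\varphi_n$ to be polynomials with values in $(0,1)$ on $Q$. By compactness, there is a $\delta>0$ such that $\delta<\varphi_n<1-\delta$ for all $n\in F$, and such that
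$$K_1=\{y\in K_0:|y_n-\varphi_n(y)|\le\delta\text{ for all }n\in F\}$$
is contained in $O$.

For $m\in M$, the function $v_m/(u_m+v_m)$ is continuous on the compact set $K_1$. Choose a polynomial $P_m$ that differs from it by less than $1/4$ on $K_1$. By clause 2, for $y\in K_1$ we have
$$y_m<\tfrac12\implies P_m(y)<\tfrac14,\qquad y_m>\tfrac12\implies P_m(y)>\tfrac34.\tag{3}$$

Consider the cube
$$T=\{y\in Q:y_n=\tfrac12\text{ for all }n\ge N\text{ with }n\notin F\},$$
which has dimension $N+|F|$. Define a polynomial map $H:T\to\mathbb R^{M\cup F}$ by
$$H_m(y)=P_m(y)\quad(m\in M),\qquad H_n(y)=y_n-\varphi_n(y)\quad(n\in F).$$
The target has dimension $N+1+|F|$, so $H(T)$ has Lebesgue measure zero. Choose $c\notin H(T)$ with $1/4<c_m<3/4$ for $m\in M$ and $|c_n|<\delta$ for $n\in F$.

By (L1), some $y\in K_0$ satisfies
$$
\begin{aligned}
y_n&=\varphi_n(y)+c_n&&(n\in F),\\
y_m&=\operatorname{clip}\big(y_m+c_m-P_m(y)\big)&&(m\in M),\\
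y_n&=\tfrac12&&(n\ge N,\ n\notin M\cup F).
\end{aligned}
$$
The first line gives $y\in K_1$. By (3), the right side of the second line is greater than $y_m$ if $y_m<1/2$, and less than $y_m$ if $y_m>1/2$. Hence $y_m=1/2$, and then $P_m(y)=c_m$, for every $m\in M$. So $y\in T$ and $H(y)=c$, a contradiction. ∎

### Controlling the Turing ideal

**Lemma 8.** *Let $U_{n,i}$, for $n\in\omega$ and $i<2$, be uniformly effectively open, with $U_{n,0}\cap U_{n,1}=\emptyset$. Every condition $K$ contains a condition $K'$ for which one of the following holds:*

- *$K'$ misses $U_{n,0}\cup U_{n,1}$ for some $n$;*
- *there is an $X\in\mathcal S$ such that $K'$ misses $U_{n,1-X(n)}$ for every $n$.*

*Proof.* Let $K$ be $N$-large and $\Pi^0_1(Y)$, with $Y\in\mathcal S$. Put $Z_n=K\setminus(U_{n,0}\cup U_{n,1})$. If some $Z_n$ is large, take $K'=Z_n$. So assume that none is. For $\sigma\in2^{<\omega}$, put
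$$K_\sigma=K\setminus\bigcup_{n<|\sigma|}U_{n,1-\sigma(n)}.$$

We claim that for each $k$, some $K_\sigma$ with $|\sigma|=k$ is $N$-large. Otherwise there are $L>N$ and systems $\varphi^\sigma$ on $[N,L)$ such that $K_\sigma\cap\operatorname{Fix}(\varphi^\sigma)=\emptyset$ for all $\sigma\in 2^k$.

For each $n<k$, choose a system whose fixed set misses $Z_n$. Since no $Z_n$ is large, we can choose these systems on pairwise disjoint sets of coordinates $\ge L$. Combine them into one system $\theta$, and put $K^*=K\cap\operatorname{Fix}(\theta)$.

For each $n<k$, every point of $K^*$ lies in exactly one of $U_{n,0}$ and $U_{n,1}$. So the compact sets $K^*\cap K_\sigma$, for $\sigma\in2^k$, partition $K^*$. By Tietze's theorem, there is a system $\varphi$ on $[N,L)$ that agrees with $\varphi^\sigma$ on $K^*\cap K_\sigma$ for every $\sigma$. The combination of $\varphi$ and $\theta$ has no fixed point in $K$. This contradicts $N$-largeness and proves the claim.

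By the claim, König's lemma and (L3),
$$\{X\in 2^\omega:K_{X\upharpoonright k}\text{ is $N$-large for all }k\}$$
is a nonempty $\Pi^0_1(Y)$ class. Choose a member $X\in\mathcal S$, and put $K'=\bigcap_kK_{X\upharpoonright k}$. This set is $\Pi^0_1(X\oplus Y)$, and it is $N$-large by (L1). ∎

### The construction

Starting from $Q$, build a decreasing sequence of conditions that carries out the following countably many tasks.

1. Apply Lemma 7 to each pair of computable sequences of clocks.
2. Apply Lemma 8 to each family $(U_{n,i})$ as in that lemma.
3. For each $X\in\mathcal S$, replace the current condition $K$, which is $N$-large for some $N$, by
$$K\cap\Big\{y:y_N=\sum_i2X(i)3^{-i-1}\Big\}.$$
This is a condition by (L2), and each of its points computes $X$.

Let $x$ lie in the intersection of the sequence. By task 1, $x$ fails (d). By Theorem 3, its degree contains no weakly neutral measure and no DNCD sequence.

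By task 3, every member of $\mathcal S$ is $\le x$. Conversely, let $X\le x$ with $X\in2^\omega$. Both $X$ and its complement are $x$-c.e. Comparing their clocks gives a family $(U_{n,i})$ as in Lemma 8 with $x\in U_{n,X(n)}$ for all $n$. When task 2 treated this family, the first alternative cannot have held, because the resulting condition contains $x$. So the second alternative held, and its witness must be $X$. Hence $X\in\mathcal S$.

Finally, suppose $x\equiv X$ for some $X\in2^\omega$. Then $X\in\mathcal S$, and $X$ computes every member of $\mathcal S$. This is impossible, since $\mathcal S$ contains a $\{0,1\}$-valued function that is diagonally noncomputable relative to $X$. So the degree of $x$ is non-total. ∎
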